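\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{xcolor}
\usepackage{ytableau}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\wt}{wt}

\title{Cutting corners: a short proof of the skew shifted hook-length formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka derived Naruse's hook-length formulas for skew shifted shapes from two polynomial identities for excited diagrams, one of type B and one of type D. He proved these identities with an iterated bumping algorithm. We prove both at once by an induction that removes one corner of the outer shape. The argument works directly with excited moves and uses no insertion algorithms, determinants, symmetric functions or Weyl groups.
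\end{abstract}

\maketitle

\section{Introduction} \label{intro}

The hook-length formula of Frame, Robinson and Thrall \cite{FRT} counts the standard Young tableaux of shape $\lambda$:
$$f^\lambda = \frac{|\lambda|!}{\prod_{u \in [\lambda]} h(u)}.$$
With suitable hook lengths $h(u)$, it also holds for shifted shapes \cite{Thr}. In 2014, Naruse \cite{Nar} announced an extension to skew shapes,
\begin{equation} \label{naruse}
f^{\lambda/\mu} = |\lambda/\mu|! \sum_{D \in \E(\lambda/\mu)} \ \prod_{u \in [\lambda] \setminus D} \frac 1{h(u)},
\end{equation}
where the sum runs over the \emph{excited diagrams} of Ikeda--Naruse \cite{IN} and Kreiman \cite{Kre}. For shifted shapes there are two versions of \eqref{naruse}, of types B and D, with different excited diagrams and different hooks.

\medskip

For straight shapes, \eqref{naruse} now has many proofs. Among them are those of Morales, Pak and Panova \cite{MPP1,MPP2}, a bijection of Konvalinka \cite{Kon1}, a determinantal proof by Grinberg, Korniichuk, Molokanov and Khomych \cite{GKMK}, and two proofs by Panova and Petrov \cite{PP}, via contour integrals and via the Yang--Baxter equation. For shifted shapes we know of two approaches. The first is equivariant Schubert calculus \cite{IN,Nar,NO}. It combines the Chevalley formula, the subword formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bil}, and an identification of reduced subwords with excited diagrams. The second is due to Konvalinka \cite{Kon2}, whose main theorem is the identity
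\begin{equation} \label{main}
\Bigg( \sum_{k \in \W(\mu,\lambda)} x_k \Bigg) \sum_{D \in \E(\lambda/\mu)} \prod_{u \in D} \wt(u) = \sum_{\mu \lessdot \nu \subseteq \lambda} \ \sum_{D \in \E(\lambda/\nu)} \prod_{u \in D} \wt(u)
\end{equation}
in both types. Here the $x_k$ are commuting variables, $\wt(i,j) = x_i + x_j$ for $i<j$, $\wt(i,i) = x_i$, and $\W(\mu,\lambda)$ is an explicit finite set. Konvalinka encodes monomials by bicolored tableaux, defines an insertion into such tableaux, and iterates it using a sieve argument from \cite{Kon1}.

\medskip

We prove \eqref{main} by induction on $|\lambda|$. Removing a corner $u$ from $\lambda$ has two effects:
\begin{itemize}
 \item the sum over excited diagrams loses the terms that contain $u$, and these form a sum of the same kind;
 \item the linear factor changes by $\wt(u)$, by $-\wt(u)$, or not at all.
\end{itemize}
A short computation shows that the two effects balance. The proof is self-contained, treats types B and D together, and holds for independent variables and all strict partitions $\lambda,\mu$. Unlike Konvalinka's proof, it is not a bijection.

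\medskip

The ingredients have precedents. The first effect (Lemma \ref{diagrams}) is what one obtains from the subword formula by splitting off one letter, although we prove it directly from the moves. Chevalley-type formulas are proved by induction on length in the twisted group ring of Kostant and Kumar \cite{KK}; see Mihalcea, Naruse and Su \cite{MNS} for a recent instance. Our induction can be seen as a counterpart of that argument on diagrams. The closest elementary argument we know is the Yang--Baxter proof in \cite{PP}, which also obtains the recursion (for straight shapes) from a local relation. Describing the moves through colors and intervals follows \cite{NO}, and the matching of covers in Section \ref{induction} is the one behind the relation $DU-UD=I$ in Young's lattice \cite{Sta}.

\medskip

Section \ref{def} fixes notation. Section \ref{identity} states the theorem, rewrites its linear factor, and deduces \eqref{naruse}. Section \ref{induction} contains the induction. The two lemmas it uses are illustrated and proved in Section \ref{proofs}.

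\section{Basic definitions and notation} \label{def}

All partitions are \emph{strict}: $\lambda = (\lambda_1 > \cdots > \lambda_\ell > 0)$. We write $\ell(\lambda) = \ell$, $|\lambda| = \sum_i \lambda_i$, and $\lambda_i = 0$ for $i > \ell$. In examples, $432$ stands for $(4,3,2)$. Fix one of the two types, and put
$$\eps = 0 \ \text{ in type B}, \qquad \eps = 1 \ \text{ in type D}.$$

A \emph{cell} is a pair of integers $(i,j)$ with $i \geq 1$ and $j \geq i + \eps$, drawn in row $i$ and column $j$. Cells are ordered componentwise. The \emph{diagrams}
$$[\lambda] = \{(i,j) \colon i \geq 1, \ i + \eps \leq j < i + \eps + \lambda_i\}$$
are exactly the finite order ideals. A \emph{corner} of $\lambda$ is a maximal cell of $[\lambda]$, and an \emph{outer corner} is a minimal cell of its complement. We write $\lambda - u$ and $\lambda + b$ for the partitions obtained by removing a corner $u$ and by adding an outer corner $b$. The notation $\mu \subseteq \lambda$ means $[\mu] \subseteq [\lambda]$, and $\mu \lessdot \nu$ (``$\nu$ covers $\mu$'') means $\nu = \mu + b$ for some $b$. For $\mu \subseteq \lambda$, let $f^{\lambda/\mu}$ be the number of standard tableaux of shape $[\lambda] \setminus [\mu]$, that is, of chains $\mu \lessdot \cdots \lessdot \lambda$.

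\medskip

The cell $(i,j)$ lies on \emph{diagonal} $j-i-\eps \geq 0$. If $i<i'$ and $j>j'$, then the diagonals of $(i,j)$ and $(i',j')$ differ by at least $2$. Thus \emph{cells on equal or adjacent diagonals are comparable}.

For $a = (i,j)$, let $a^+ = (i+1,j+1)$, with one exception: in type D on diagonal $0$, let $a^+ = (i+2,j+2)$. Two cells have the same \emph{color}, written $u \sim v$, if one is obtained from the other by applying $a \mapsto a^+$ zero or more times. So the colors are the diagonals, except that in type D diagonal $0$ is split by the parity of the row. Since cells of one color are comparable, a partition has at most one corner and at most one outer corner of each color.

\medskip

An \emph{excited move} on a set of cells $D$ replaces some $a \in D$ by $a^+$. It is allowed when $a$ is the only element of $D$ in the interval $[a,a^+] = \{c \colon a \leq c \leq a^+\}$. For $a=(i,i+1)$ in type D, the other cells of this interval are
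$$(i,i+2),\ (i,i+3),\ (i+1,i+2),\ (i+1,i+3),\ (i+2,i+3).$$
For every other $a = (i,j)$ they are $(i,j+1)$, $(i+1,j+1)$ and, if it is a cell, $(i+1,j)$. These are therefore the moves of \cite[Section 1]{Kon2}.

Let $\E(\lambda/\mu)$ be the set of all $D \subseteq [\lambda]$ that can be reached from $[\mu]$ by excited moves. Moves increase cells and $[\lambda]$ is an ideal, so every set met on the way to such a $D$ also lies in $[\lambda]$. In particular, $\E(\lambda/\mu)$ is empty unless $\mu \subseteq \lambda$.

\medskip

In both types, let $\lambda'_m = \#\{i \geq 1 \colon i \leq m < i + \lambda_i\}$, the length of column $m$ of the type B diagram. Note that $\lambda'_m = m$ for $0 \leq m \leq \ell(\lambda)$. The \emph{hook lengths} of \cite{Kon2} are $h(i,i) = \lambda_i$ and
\begin{equation} \label{hooks}
h(i,j) = \lambda_i + \lambda_j + \lambda'_{j-\eps} - (j-\eps) \qquad (i<j).
\end{equation}
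In type B with $j \leq \ell(\lambda)$, this is $\lambda_i + \lambda_j$. In the remaining cases it counts $(i,j)$, the cells of $[\lambda]$ to its right and below it, and the cells of row $j$.

\section{A polynomial identity} \label{identity}

\begin{definition} \label{W}
The set $\W(\mu,\lambda)$ consists of the following positive integers $k$:
\begin{itemize}
 \item those $k \leq \ell(\lambda)$ for which $\lambda_k$ is not a part of $\mu$;
 \item in type D only, $k = \ell(\lambda)+1$, provided that $\ell(\lambda) - \ell(\mu)$ is odd;
 \item those $k > \ell(\lambda) + \eps$ for which $\lambda'_{k-\eps} - (k-\eps) \neq \mu'_i - i$ for all $i \geq 1$.
\end{itemize}
\end{definition}

\begin{remark}
This is \cite[Definition 2]{Kon2} with a misprint corrected: there, the last condition in type D has $\lambda'_k - k$ in place of $\lambda'_{k-1}-(k-1)$. The examples in that paper follow the corrected version, and the correction is necessary. For $\lambda = 2$ and $\mu = 1$ in type D, the right-hand side of \eqref{main} is $(x_1+x_2)(x_1+x_3)$, which forces $\W(\mu,\lambda) = \{1,3\}$. The uncorrected condition gives $\{1\}$.
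\end{remark}

With $\wt$ as in the introduction, put
$$L(\lambda,\mu) = \sum_{k \in \W(\mu,\lambda)} x_k, \qquad F(\lambda,\mu) = \sum_{D \in \E(\lambda/\mu)} \prod_{u \in D} \wt(u), \qquad G(\lambda,\mu) = \sum_{\nu \colon \mu \lessdot \nu} F(\lambda,\nu).$$
Since $F(\lambda,\nu) = 0$ for $\nu \not\subseteq \lambda$, the sum $G(\lambda,\mu)$ is the right-hand side of \eqref{main}.

\begin{theorem}[{Konvalinka \cite[Theorem 5]{Kon2}}] \label{thm}
In both types, and for all strict partitions $\lambda$ and $\mu$,
$$L(\lambda,\mu) \, F(\lambda,\mu) = G(\lambda,\mu).$$
\end{theorem}

The three conditions in Definition \ref{W} can be merged into one. Call the integers $p \geq 1-\eps$ \emph{positions}, so that $0$ is a position in type D only. Let $S(\lambda)$ be the set of parts of $\lambda$, together with $0$ if the type is D and $\ell(\lambda)$ is odd.

The \emph{list} of $\lambda$ consists of the parts of $\lambda$ in decreasing order, followed by all other positions in increasing order. Let $k_\lambda(p)$ be the place of $p$ in this list. Suppose that $p$ is not a part and that $n$ parts are larger than $p$. Of the $p+\eps$ positions up to $p$, exactly $\ell(\lambda)-n$ are parts, so
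\begin{equation} \label{place}
k_\lambda(p) = p + n + \eps.
\end{equation}

\begin{lemma} \label{symdiff}
With $\sd$ denoting symmetric difference,
$$L(\lambda,\mu) = \sum_{p \in S(\lambda) \sd S(\mu)} x_{k_\lambda(p)}.$$
\end{lemma}

\begin{proof}
Let $p \geq 1$ be a non-part of $\lambda$, and let $n$ be as above. The sequence $i + \lambda_i$, $i \leq \ell(\lambda)$, is weakly decreasing. It exceeds $p+n$ for $i \leq n$ and does not for $i > n$. Hence $\lambda'_{p+n} = n$, and \eqref{place} gives
\begin{equation} \label{column}
\lambda'_{k-\eps} - (k-\eps) = -p \qquad \text{for } k = k_\lambda(p).
\end{equation}
As $p$ runs over the positive non-parts, $k$ runs over the integers greater than $\ell(\lambda)+\eps$. Applied to $\mu$, this shows that the nonzero values of $i - \mu'_i$ are exactly the positive non-parts of $\mu$. So the third condition in Definition \ref{W} selects the places $k_\lambda(p)$ for which $p$ is a part of $\mu$ but not of $\lambda$. The first selects those for which $p$ is a part of $\lambda$ but not of $\mu$. In type D, the second selects $k_\lambda(0) = \ell(\lambda)+1$ exactly when $0 \in S(\lambda) \sd S(\mu)$.
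\end{proof}

\begin{example}
In type D, take $\lambda = 865321$ and $\mu = 431$. The list of $\lambda$ is $8,6,5,3,2,1,0,4,7,9,\ldots$, and $S(\lambda) \sd S(\mu) = \{8,6,5,2,0,4\}$. Therefore $L(\lambda,\mu) = x_1+x_2+x_3+x_5+x_7+x_8$, as in \cite{Kon2}.
\end{example}

The hook-length formulas follow by the specialization used in \cite{Kon2}.

\begin{corollary}
Formula \eqref{naruse} holds in both types for all strict partitions $\mu \subseteq \lambda$.
\end{corollary}

\begin{proof}
Set $x_{k_\lambda(p)} = p$ if $p$ is a part of $\lambda$, and $x_{k_\lambda(p)} = -p$ otherwise. Then $\wt(u) = h(u)$ for $u \in [\lambda]$ by \eqref{hooks} and \eqref{column}, and $L(\lambda,\mu) = |\lambda|-|\mu|$ by Lemma \ref{symdiff}. The right-hand side of \eqref{naruse} is $R(\mu) = (|\lambda|-|\mu|)! \, F(\lambda,\mu) / \prod_{u \in [\lambda]} h(u)$. We have $R(\lambda) = 1$, and Theorem \ref{thm} gives $R(\mu) = \sum_{\mu \lessdot \nu \subseteq \lambda} R(\nu)$ for $\mu \subsetneq \lambda$. The numbers $f^{\lambda/\mu}$ satisfy the same recursion.
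\end{proof}

\section{The induction} \label{induction}

In the next two lemmas, $u$ is a corner of $\lambda$, $\kappa = \lambda - u$, $w = \wt(u)$, and $\mu$ is any strict partition.

\begin{lemma} \label{diagrams}
If $\mu$ has a corner $v \sim u$, then $F(\lambda,\mu) = F(\kappa,\mu) + w F(\kappa,\mu-v)$. Otherwise $F(\lambda,\mu) = F(\kappa,\mu)$.
\end{lemma}

\begin{lemma} \label{linear}
The partition $\mu$ cannot have both a corner and an outer corner of the color of $u$. Moreover:
\begin{enumerate}
 \item[(a)] if $\mu$ has a corner $v \sim u$, then $L(\lambda,\mu) = L(\kappa,\mu) - w = L(\kappa,\mu-v)$;
 \item[(b)] if $\mu$ has an outer corner $v \sim u$, then $L(\lambda,\mu) = L(\kappa,\mu) + w$;
 \item[(c)] if $\mu$ has neither, then $L(\lambda,\mu) = L(\kappa,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
We use induction on $|\lambda|$, for all $\mu$ at once. For $\lambda = \emptyset$ both sides vanish, because $L(\emptyset,\emptyset) = 0$ and $F(\emptyset,\nu) = 0$ for $\nu \neq \emptyset$. Otherwise choose a corner $u$ of $\lambda$, define $\kappa$ and $w$ as above, and abbreviate $L = L(\lambda,\mu)$. Summing Lemma \ref{diagrams} over the covers of $\mu$ gives
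$$G(\lambda,\mu) = G(\kappa,\mu) + w \Sigma, \qquad \Sigma = \sum_\nu F(\kappa,\nu - v),$$
where $\nu$ runs over the covers of $\mu$ that have a corner $v \sim u$. Such a $v$ is either the cell added to $\mu$ or a corner of $\mu$. We go through the cases of Lemma \ref{linear}.

\medskip

In case (c), the sum $\Sigma$ is empty. Thus $L$, $F$ and $G$ take the same values at $(\lambda,\mu)$ as at $(\kappa,\mu)$, and the induction hypothesis applies.

\medskip

In case (b), the only term comes from $\nu = \mu + v$, so $\Sigma = F(\kappa,\mu) = F(\lambda,\mu)$. By induction,
$$G(\lambda,\mu) = (L-w) F(\kappa,\mu) + w F(\kappa,\mu) = L \, F(\lambda,\mu).$$

In case (a), $v$ is the given corner of $\mu$, and $\nu$ runs over the covers of $\mu$ in which $v$ is still a corner. The map $\nu \mapsto \nu - v$ is a bijection from these to the covers of $\mu - v$ other than $\mu$; its inverse takes the union with $[\mu]$. Hence $\Sigma = G(\kappa,\mu-v) - F(\kappa,\mu)$. By induction,
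\begin{align*}
G(\lambda,\mu) &= (L+w) F(\kappa,\mu) + w \big( L \, F(\kappa,\mu-v) - F(\kappa,\mu) \big) \\
&= L \big( F(\kappa,\mu) + w F(\kappa,\mu-v) \big) = L \, F(\lambda,\mu). \qedhere
\end{align*}
\end{proof}

\section{Examples and proofs} \label{proofs}

\subsection*{An example of the two lemmas}

In type D, take $\lambda = 432$, $\mu = 2$ and $u = (3,5)$. Then $\kappa = 431$ and $w = x_3+x_5$, and we are in case (a) with $v = (1,3)$ and $\mu - v = 1$. The set $\E(\lambda/\mu)$ has four elements:

\medskip

\begin{center}
\ytableausetup{smalltableaux}
\begin{ytableau}
*(gray!60) & *(gray!60) & & \\
\none & & & \\
\none & \none & & u
\end{ytableau}
\qquad
\begin{ytableau}
*(gray!60) & & & \\
\none & & *(gray!60) & \\
\none & \none & & u
\end{ytableau}
\qquad
\begin{ytableau}
*(gray!60) & & & \\
\none & & & \\
\none & \none & & *(gray!60) u
\end{ytableau}
\qquad
\begin{ytableau}
{} & & & \\
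\none & & & \\
\none & \none & *(gray!60) & *(gray!60) u
\end{ytableau}
\end{center}

\medskip

\noindent
The first two form $\E(431/2)$. Deleting $u$ from the last two gives $\E(431/1)$. The lists of $\lambda$ and $\kappa$ are $4,3,2,0,1,5,\ldots$ and $4,3,1,0,2,5,\ldots$. They differ by an exchange in places $3$ and $5$, the coordinates of $u$. We find $L(\lambda,\mu) = L(\kappa,\mu-v) = x_1+x_2$ and $L(\kappa,\mu) = x_1+x_2+x_3+x_5$.

\subsection*{Excited diagrams containing a corner}

\begin{proof}[Proof of Lemma \ref{diagrams}]
The elements of $\E(\lambda/\mu)$ that avoid $u$ form $\E(\kappa/\mu)$. It remains to describe those that contain $u$. Place a token on each cell of $[\mu]$, and let the moves carry the tokens.

Suppose that $u \in D \in \E(\lambda/\mu)$. Fix a sequence of moves leading to $D$, and let $v \sim u$ be the starting cell of the token that ends on $u$. We claim that $v$ is a corner of $\mu$. If not, a second token starts immediately to the right of $v$ or immediately below it. The two tokens stay on adjacent diagonals, so their cells $a$ and $a'$ are always comparable. The initial relation $a < a'$ persists. This is clear when the second token moves. When the first one moves, $a' \notin [a,a^+]$ rules out $a' \leq a^+$, so $a^+ < a'$. At the end we get $u < a' \in [\lambda]$, which is impossible since $u$ is a corner. This proves the claim. Removing the token that starts at $v$ leaves all moves of the other tokens legal, so $D \setminus \{u\} \in \E(\kappa/(\mu-v))$.

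Conversely, let $v \sim u$ be a corner of $\mu$ and let $D' \in \E(\kappa/(\mu-v))$. Then $\mu - v \subseteq \kappa$. If $u < v$, we would have $u \in [\mu - v] \subseteq [\kappa]$, which is false; hence $v \leq u$. Starting from $[\mu]$, move the token on $v$ all the way to $u$. Nothing blocks it, because $[\mu-v]$ has no cell $\geq v$. Then perform the moves that take $[\mu-v]$ to $D'$. Each of them has its target $a^+$, and hence its whole interval $[a,a^+]$, inside $[\kappa]$, so the token on $u$ does not block it. Thus $D' \cup \{u\} \in \E(\lambda/\mu)$.

So the diagrams containing $u$ contribute $w F(\kappa,\mu-v)$ if $\mu$ has a corner $v \sim u$, and there are none otherwise.
\end{proof}

\subsection*{The linear factor}

\begin{proof}[Proof of Lemma \ref{linear}]
Let $u = (i,j)$ lie on diagonal $d$, so that $\kappa_i = d$, $\lambda_i = d+1$ and $j = i+d+\eps$. Let $I = \{d,d+1\}$, except that $I = \{1\}$ if $d = 0$ in type B. Passing from $\kappa$ to $\lambda$ either replaces the part $d$ by $d+1$, or creates the part $1$ and changes the parity of the length. In both cases
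\begin{equation} \label{flip}
S(\lambda) = S(\kappa) \sd I.
\end{equation}
If $|I| = 2$, then $d$ is in place $i$ of the list of $\kappa$, and $d+1$ is in place $j$ by \eqref{place}. Exchanging these two entries gives the list of $\lambda$. If $I = \{1\}$, the two lists are equal and have $1$ in place $i=j$. So $k_\lambda$ and $k_\kappa$ agree outside $I$, and
$$\sum_{p \in I} x_{k_\lambda(p)} = \sum_{p \in I} x_{k_\kappa(p)} = w.$$

Next we check that
\begin{align*}
\mu \text{ has a corner } v \sim u &\iff S(\mu) \cap I = S(\lambda) \cap I, \\
\mu \text{ has an outer corner } v \sim u &\iff S(\mu) \cap I = S(\kappa) \cap I.
\end{align*}
For $d \geq 1$ this holds because a corner on diagonal $d$ means that $d+1$ is a part and $d$ is not, while an outer corner means the reverse. On diagonal $0$, the partition $\mu$ has a corner exactly when $1$ is a part, and then it lies in row $\ell(\mu)$. It has an outer corner there exactly when $1$ is not a part, and then it lies in row $\ell(\mu)+1$. This settles $d=0$ in type B. In type D the row must also have the parity of $i = \ell(\lambda) = \ell(\kappa)+1$, which is precisely the required agreement at position $0$. By \eqref{flip}, the two conditions exclude each other.

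Now apply Lemma \ref{symdiff}. Positions outside $I$ contribute equally to $L(\lambda,\mu)$ and $L(\kappa,\mu)$. In case (a) they also contribute the same amount to $L(\kappa,\mu-v)$, because $S(\mu-v) = S(\mu) \sd I$ by \eqref{flip} applied to $\mu$ and $v$. It remains to compare the contributions of $I$. In case (a), its contributions to $L(\lambda,\mu)$, $L(\kappa,\mu)$ and $L(\kappa,\mu-v)$ are $0$, $w$ and $0$. In case (b), its contributions to $L(\lambda,\mu)$ and $L(\kappa,\mu)$ are $w$ and $0$. In case (c), $I$ has two elements; one of them lies in $S(\lambda) \sd S(\mu)$ only, and the other in $S(\kappa) \sd S(\mu)$ only. Since the two are exchanged between the lists, they contribute the same variable.
\end{proof}

\end{document}
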